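\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cA}{{\cal A}}
\newcommand{\tl}{t_\parallel}
\newcommand{\tp}{t_\perp}

\title{The hyperon--nucleon potential in the bound state soliton model:\\
the $\Lambda N$ case to all orders in the rotational channel coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We include the whole tower of rotational excitations in the static $\Lambda N$ potential of the bound state approach to the $SU(3)$ Skyrme model. For a soliton--soliton energy of the standard three-term form, and in the absence of hyperfine splitting, the infinite coupled-channel problem is shown to reduce exactly to one ordinary differential equation. Its solution gives the central potential up to terms quadratic in the hyperfine constant $c$, and encloses it from both sides for all $0\le c<1$. The central force generated by the pion dipole interaction is attractive at any coupling strength. The spin-spin and tensor forces are obtained for all such $c$ at weak and at strong coupling. In both limits the channel coupling favours the spin triplet.
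\end{abstract}

\section{Introduction}

The force between a $\Lambda$ and a nucleon governs the binding of hypernuclei and the onset of strangeness in dense matter \cite{GHM}. Isospin forbids the exchange of a single pion in this system, so its longest-range part comes from virtual transitions to states such as $\Sigma N$, $\Sigma^*N$ and $\Sigma\Delta$. Meson exchange models and chiral effective field theory keep some of these channels and fit the remaining physics to data \cite{YN}. The role of the spin-$3/2$ states has been stressed for both strange and charmed hyperons \cite{CV,LO}.

In the Skyrme model \cite{Sk} all these baryons are rotational levels of one soliton, and all the transitions among them follow from one classical interaction energy. Hyperon--nucleon potentials were first studied with $SU(3)$ collective coordinates \cite{KE,SSG}. Thomas, Herscovitz, Schat and Scoccola \cite{THSS} then computed the diagonal $\Lambda N$ matrix element in the bound state approach (BSA) \cite{CK}, using the product ansatz. Their central potential is repulsive everywhere and their spin-spin potential favours the triplet. They left the channel coupling open and noted, following Ref.~\cite{KE}, that it might reverse the spin-spin force.

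The soliton calculations of this coupling that we know of rely on truncation or on perturbation theory. Abe \cite{Abe} found $\Lambda N$ attraction in the collective approach by diagonalizing $2\times2$ matrices in the $\Lambda N$--$\Sigma N$ space. For two nucleons, Walet and Amado \cite{WA} used second order perturbation theory and a numerical diagonalization with $N$ and $\Delta$ states. Halcrow and Harland \cite{HH} added velocity dependent terms, also at second order. Such expansions fail once the interaction is comparable to the rotational splittings.

Here we solve the static $\Lambda N$ problem with neither truncation nor expansion in the interaction. We write
\begin{equation}\label{pot}
V_{\Lambda N}=V_C+V_S\,\vec\sigma_\Lambda\cdot\vec\sigma_N
+V_T\,(3\,\vec\sigma_\Lambda\cdot\hat r\;\vec\sigma_N\cdot\hat r-\vec\sigma_\Lambda\cdot\vec\sigma_N).
\end{equation}
Our main result is that, without hyperfine splitting, all the adiabatic levels of total isospin $1/2$ coincide with those of a separable scalar problem. As a consequence $V_C$ is an eigenvalue of the ordinary differential equation (\ref{main}). Its only inputs are the moment of inertia and the classical energies of three relative orientations, which may be taken from any ansatz. The pionic potential of Ref.~\cite{THSS} corresponds to the first term in the expansion of this eigenvalue.

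Several ideas come from integrable systems. Our conserved operators are a quantum version of the integrals of the Clebsch system and of two coupled tops \cite{Per}. The separation of variables follows that of the Neumann model \cite{BT}. The integral kernel is a Baxter operator in the sense of Ref.~\cite{PG}, suggested by the discrete Neumann map \cite{MV}. The closest precedent for the equality of spectra is the observation of Kulish and Manojlovi\'c \cite{KM} that the Bethe ansatz spectra of the $osp(1|2)$ and $sl(2)$ Gaudin magnets agree. To our knowledge the kernel, the equality of the complete spectra in the present infinite-dimensional problem, and the application to baryon forces are new.

Sec.~2 recalls the BSA and Sec.~3 sets up the two-baryon Hamiltonian, which is solved in Sec.~4. Bounds and explicit formulae are given in Sec.~5 and the conclusions in Sec.~6. The Appendix contains the more technical steps.

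\section{The bound state soliton model}

In the BSA a hyperon is an antikaon bound to an $SU(2)$ hedgehog. The orientation $A\in SU(2)$ of the hedgehog is quantized as a spherical rotor with moment of inertia $\Omega$, and the spin of the rotor equals its isospin. The bound meson carries spin $\vec\sigma_\Lambda/2$ and no isospin. With the labels 1 for the hyperon and 2 for the non-strange baryon, the rotational energies are \cite{CK}
\begin{equation}
\frac{1}{2\Omega}\Big(\vec J_1+\frac c2\,\vec\sigma_\Lambda\Big)^2,\quad j_1=0,1,\dots;
\qquad
\frac{1}{2\Omega}\vec J_2^{\,2},\quad j_2=\tfrac12,\tfrac32,\dots
\end{equation}
The $\Lambda$ has $j_1=0$, while $\Sigma$ and $\Sigma^*$ have $j_1=1$. The hyperfine constant is
$c=(M_{\Sigma^*}-M_\Sigma)/(M_\Delta-M_N)$. The observed masses give $c\simeq0.65$, $0.22$ and $0.07$ for strange, charmed and bottom hyperons. We assume $0\le c<1$.

\section{The hyperon--nucleon collective Hamiltonian}

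Place the solitons a distance $r$ apart on the $z$ axis. Their static interaction energy $V$ depends on the relative orientation
$C=A_1^\dagger A_2=q_0+i\vec q\cdot\vec\sigma$, where $q\in S^3$. In units of $1/(4\Omega)$, and measured from the $\Lambda N$ threshold, the Hamiltonian at fixed $r$ is
\begin{equation}\label{H}
H=H_0+2c\,\vec\sigma_\Lambda\cdot\vec J_1+4\Omega V(C),\qquad
H_0=2\big(\vec J_1^{\,2}+\vec J_2^{\,2}\big)-\tfrac32 .
\end{equation}
We use the standard three-term form of $V$ \cite{WA}, which is linear in
$R_{ij}=\frac12{\rm Tr}[\sigma_iC\sigma_jC^\dagger]$:
\begin{equation}\label{V}
4\Omega V=\bar a+\tp(R_{11}+R_{22})+\tl R_{33}=\sum_{\mu=0}^3a_\mu q_\mu^2 ,
\end{equation}
\begin{equation}
a_0=\bar a+\tl+2\tp,\qquad a_1=a_2=\bar a-\tl,\qquad a_3=\bar a+\tl-2\tp .
\end{equation}
Thus $a_0$, $a_1$ and $a_3$ are $4\Omega$ times the classical energies of the hedgehog--hedgehog, attractive and repulsive orientations. They may be arbitrary functions of $r$. If the true energy differs from (\ref{V}) by $\delta V(C)$, the min--max principle shows that no adiabatic energy changes by more than $\max|\delta V|$.

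At large distance the form (\ref{V}) is the pion dipole interaction \cite{Sk,JJP},
\begin{equation}\label{dip}
\bar a=0,\qquad \tl=4\Omega G\,Y'',\qquad \tp=4\Omega G\,\frac{Y'}{r},\qquad
Y=\frac{e^{-m_\pi r}}{r},
\end{equation}
with $G=9g_A^2/(16\pi f_\pi^2)$. In this case $\tp<0$ and $\tl\ge2|\tp|$.

Power counting identifies a regime in which (\ref{H}) is the entire leading order. Since $G,\Omega\sim N_c$, all its terms are energies of order $1/N_c$ if $r\sim N_c^{2/3}$ with $m_\pi r$ fixed. Velocity dependent dipole terms are then of order $G/(\Omega^2r)\sim N_c^{-5/3}$. Direct kaonic terms are at most of order $N_c^{-2}$, the orbital kinetic energy is of order $N_c^{-7/3}$, nonlinear pion terms are of order $N_c^{-3}$, and kaon exchange is exponentially small. Outside this regime (\ref{H}) is the usual static approximation. All statements below refer to this Hamiltonian.

A state of total isospin $1/2$ can be written as $A_2\,\psi(C)$. Here $\psi$ is a two-component spinor, and the free index of $A_2$ labels the isospin projection. Integer $j_1$ requires $\psi(-C)=\psi(C)$. The spin rotations $A_i\to A_ig_i$ act as
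\begin{equation}\label{act}
\psi(C)\to g_2\,\psi(g_1^\dagger Cg_2),
\end{equation}
so $\psi$ is an even function on $S^3$ with values in a Weyl representation of ${\rm Spin}(4)$. Since $|j_1-j_2|=1/2$, the channels are labelled by $k=j_1+j_2-1/2$, and
\begin{equation}\label{free}
H_0=k(k+3),\qquad \hbox{multiplicity } (k+1)(k+2),\qquad k=0,1,2,\dots
\end{equation}
The kaon spin doubles these multiplicities. The level $k=0$ is $\Lambda N$, with constant $\psi$. The level $k=1$ contains $\Sigma N$ and $\Sigma^*N$, and $k=2$ contains $\Sigma\Delta$ and $\Sigma^*\Delta$.

$H$ conserves the projection $M$ of $\vec J_1+\vec J_2+\vec\sigma_\Lambda/2$ on the $z$ axis. It is also invariant under a rotation of all spins by $\pi$ about the $x$ axis, which separates the singlet from the $M=0$ triplet. Let $E_s$, $E_0$ and $E_1$ be the lowest eigenvalues in the sectors of the singlet, the $M=0$ triplet and the $M=\pm1$ triplet. As in Ref.~\cite{Abe}, the adiabatic potential is defined by matching them to (\ref{pot}):
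\begin{equation}\label{def}
4\Omega V_C=\frac{E_s+E_0+2E_1}{4},\quad
4\Omega V_S=\frac{E_0+2E_1-3E_s}{12},\quad
4\Omega V_T=\frac{E_1-E_0}{6}.
\end{equation}
Keeping only $k=0$ gives $V_C=\bar a/4\Omega$, the average of $V$ over orientations. For the product ansatz this average is the term $V_C^{\pi d}$ that dominates in Ref.~\cite{THSS}.

\section{The $\Lambda N$ potential to all orders}

We first set $c=0$ and drop the kaon spin. It is convenient to study
\begin{equation}
\bar H=H_0+\lambda\sum_\mu a_\mu q_\mu^2,\qquad 0\le\lambda\le1,
\end{equation}
with four distinct $a_\mu$. The physical values $\lambda=1$ and $a_1=a_2$ are restored at the end.

\subsection{The conserved operators}

We embed $\psi$ in a Dirac spinor and use hermitian matrices with $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$. For a four-vector $v$ we write $\hat v=\sum\gamma_\mu v_\mu$. The generators of (\ref{act}) are
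$\cJ_{\mu\nu}=L_{\mu\nu}+\frac12\gamma_\mu\gamma_\nu$, where $\mu\ne\nu$ and $L_{\mu\nu}=q_\mu\partial_\nu-q_\nu\partial_\mu$. Their Casimir operator is $-\sum_{\mu<\nu}\cJ_{\mu\nu}^2=2(\vec J_1^{\,2}+\vec J_2^{\,2})$. Hence
\begin{equation}
H_0=-\sum_{\mu<\nu}S_{\mu\nu},\qquad
S_{\mu\nu}=\cJ_{\mu\nu}^2+\tfrac14=L_{\mu\nu}^2+\gamma_\mu\gamma_\nu L_{\mu\nu}.
\end{equation}
Define the hermitian operators
\begin{equation}\label{F}
\cF_\mu=\lambda q_\mu^2-\sum_{\nu\ne\mu}\frac{S_{\mu\nu}}{a_\mu-a_\nu},\qquad
\sum_\mu\cF_\mu=\lambda,\qquad \sum_\mu a_\mu\cF_\mu=\bar H .
\end{equation}

A rotation in the $\mu\nu$ plane leaves $q_\mu^2+q_\nu^2$ and $S_{\mu\kappa}+S_{\nu\kappa}$ invariant, so $S_{\mu\nu}$ commutes with both. It also commutes with every $q_\kappa^2$ and $S_{\kappa\kappa'}$ that carries neither of its indices. The terms of $[\cF_\mu,\cF_\nu]$ proportional to $\lambda$ therefore cancel. Each third index $\kappa$ contributes $[S_{\mu\nu},S_{\nu\kappa}]$ times
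\[
\frac1{a_{\mu\nu}a_{\nu\kappa}}+\frac1{a_{\nu\kappa}a_{\kappa\mu}}+\frac1{a_{\kappa\mu}a_{\mu\nu}}=0,
\qquad a_{\mu\nu}=a_\mu-a_\nu .
\]
Thus the $\cF_\mu$ commute, and they can be diagonalized together in each of the finite-dimensional eigenspaces of $\bar H$. We call their eigenvalues $f_\mu$.

The rotations $e^{\pi\cJ_{01}}$ and $e^{\pi\cJ_{12}}$ commute with all $\cF_\mu$ and anticommute with each other. Every joint eigenspace consequently has even dimension.

\subsection{The differential equation}

Put $z_\mu=z-a_\mu$ and $P(z)=\prod_\mu z_\mu$, and collect the conserved operators in
\begin{equation}\label{tau}
\tau(z)=\sum_\mu\frac{\cF_\mu}{z_\mu}
=\lambda\sum_\mu\frac{q_\mu^2}{z_\mu}-\sum_{\mu<\nu}\frac{S_{\mu\nu}}{z_\mu z_\nu}.
\end{equation}
For two points $q,q'$ of $S^3$ let $w=q+q'$ and $\rho=\sum z_\mu w_\mu^2$. We introduce the kernel
\begin{equation}
K_z(q,q')=\hat w\,g(\rho),\qquad
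g(\rho)=\sum_{n\ge0}\frac{(\lambda\rho/4)^n}{n!\,(5/2)_n}
=\frac{3(x\cosh x-\sinh x)}{x^3}\bigg|_{x=\sqrt{\lambda\rho}} .
\end{equation}
The function $g$ is entire and obeys $4\rho g''+10g'=\lambda g$. A short calculation, given in the Appendix, shows that
\begin{equation}\label{bax}
\Big(\partial_z^2+\frac{P'}{P}\,\partial_z\Big)K_z(q,q')=\tau(z)\,K_z(q,q'),
\end{equation}
where $\tau$ acts on $q$ and on the left spinor index.

To a joint eigenfunction $\psi$ we associate
\begin{equation}\label{Q}
Q(z)=\int\! dq\,dq'\;\psi^\dagger(q)K_z(q,q')\,\hat q'\,\psi(q')
=\int\! dq\,dq'\;g(\rho)\,\psi^\dagger(q)(1+\hat q\hat q')\psi(q').
\end{equation}
This function is entire, and real for real $z$. For $\lambda>0$ it does not vanish identically. Indeed, as $z\to+\infty$ one has $\sqrt\rho=\sqrt z\,|w|+O(z^{-1/2})$. The positive weight $g$ then concentrates uniformly on $q'=q$, where $|w|$ is largest, and $Q/\!\int\! g$ tends to twice the mean of $|\psi|^2$.

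Inserting (\ref{bax}) in (\ref{Q}) and letting $\tau$ act to the left, we obtain
\begin{equation}\label{ode}
(PQ')'=NQ,\qquad N(z)=P(z)\sum_\mu\frac{f_\mu}{z-a_\mu}.
\end{equation}
For $\lambda=1$, Eq.~(\ref{F}) gives
\begin{equation}\label{N}
N(z)=z^3+\Big(E-\sum_\mu a_\mu\Big)z^2+n_1z+n_0,
\end{equation}
where $E$ is the eigenvalue of $\bar H$ and $n_0,n_1$ are constants. Each joint eigenfunction of the coupled-channel problem thus yields an entire solution of a scalar equation. By following the zeros of $Q$ we show in the Appendix that each joint eigenspace has dimension exactly two.

\subsection{The equivalent scalar problem}

On the tetrahedron $y_\mu\ge0$, $\sum y_\mu=1$, with Lebesgue measure, consider
\begin{equation}\label{h}
h=h_0+\sum_\mu a_\mu y_\mu,\qquad
h_0=-\sum_{\mu<\nu}(\partial_{y_\mu}-\partial_{y_\nu})\,y_\mu y_\nu\,(\partial_{y_\mu}-\partial_{y_\nu}).
\end{equation}
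The operator $h_0$ is symmetric on functions smooth up to the boundary. It multiplies a polynomial of degree $k$ by $k(k+3)$, up to terms of lower degree. It is therefore essentially self-adjoint, with eigenvalues $k(k+3)$ of multiplicity $(k+1)(k+2)/2$. This is half the multiplicity in (\ref{free}).

Introduce elliptic coordinates $u_1,u_2,u_3$, one in each interval between consecutive $a_\mu$, by
\begin{equation}
\sum_\mu\frac{y_\mu}{z-a_\mu}=\frac{U(z)}{P(z)},\qquad U(z)=\prod_j(z-u_j).
\end{equation}
Then $\sum a_\mu y_\mu=\sum a_\mu-\sum u_j$, and the measure is proportional to the Vandermonde determinant of the $u_j$. The metric of $h_0$ is $\sum dy_\mu^2/y_\mu=-\sum_jU'(u_j)\,du_j^2/P(u_j)$. It follows that
\begin{equation}\label{sep}
h=\sum_j\frac{1}{U'(u_j)}\,\partial_{u_j}P(u_j)\,\partial_{u_j}+\sum_\mu a_\mu-\sum_ju_j .
\end{equation}

Let $Q$ be the function (\ref{Q}) at $\lambda=1$ and put $\Psi=Q(u_1)Q(u_2)Q(u_3)$. Since $\Psi$ is entire and symmetric in the $u_j$, it is entire in the coefficients of $U$, and hence in $y$. Lagrange interpolation applied to (\ref{N}) gives
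$\sum_jN(u_j)/U'(u_j)=\sum u_j+E-\sum a_\mu$. Eqs.~(\ref{ode}) and (\ref{sep}) then yield
\begin{equation}
h\Psi=E\Psi .
\end{equation}

Different joint eigenspaces give orthogonal functions $\Psi$. If $N\ne\tilde N$, Green's formula gives $\int(N-\tilde N)Q\tilde Q\,du=0$ on each of the three intervals, because $P$ vanishes at their ends. The polynomial $N-\tilde N$ has degree at most two. The $3\times3$ matrix of integrals of $u^lQ\tilde Q$ over the intervals, with $l=0,1,2$, is therefore singular. Its determinant is proportional to $\langle\Psi|\tilde\Psi\rangle$.

It remains to show that no eigenvalue of $h$ is missed. Both potentials are bounded by $\max|a_\mu|$, whereas the unperturbed gap above level $k$ is $2k+4$. For $k+2>\max|a_\mu|$, the number of eigenvalues below the middle of this gap is thus the same as without the potential. Below that energy $\bar H$ has exactly as many doublets as $h$ has states. We conclude that, at $\lambda=1$,
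\begin{equation}\label{iso}
\boxed{\ {\rm spec}\,\bar H={\rm spec}\,h,\quad\hbox{with every multiplicity doubled in }\bar H.\ }
\end{equation}
The ordered eigenvalues are continuous in the $a_\mu$, so (\ref{iso}) also holds when some of these coincide.

\subsection{The central potential}

The quadratic form of $h$ is that of a scalar Schr\"odinger operator on a connected domain. Its ground state is therefore non-degenerate, and it is the only eigenfunction without nodes in the interior. Denote its energy by $\cE(a)$. By (\ref{iso}) the lowest level of $\bar H$ is a single doublet for all couplings. No other level ever crosses it, and it is the adiabatic continuation of $\Lambda N$.

Now set $a_1=a_2$, with $a_0,a_1,a_3$ distinct. The last expression in (\ref{tau}) is still defined, commutes with $\bar H$, and satisfies (\ref{bax}). On the lowest doublet it acts as a number, since it commutes with the two anticommuting rotations. By continuity in the coupling this doublet has $J_{1z}+J_{2z}=\pm1/2$. Hence $S_{12}=0$ on it, and $\tau$ has no double pole at $a_1$. Eq.~(\ref{ode}) becomes
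\begin{equation}\label{main}
\boxed{\ Q''+\Big(\frac1{z-a_0}+\frac2{z-a_1}+\frac1{z-a_3}\Big)Q'
=\frac{z^2+(\cE-a_0-a_1-a_3)z+\kappa}{(z-a_0)(z-a_1)(z-a_3)}\,Q\ }
\end{equation}
with a separation constant $\kappa$.

The separation of Sec.~4.3 applies equally to functions on the triangle with coordinates $y_0$, $y_1+y_2$, $y_3$. There are now two elliptic coordinates, and the measure has the extra factor $y_1+y_2\propto(u_1-a_1)(u_2-a_1)$. Any solution of (\ref{main}) that is regular at the three singular points gives an eigenfunction $Q(u_1)Q(u_2)$ of $h$. This is the ground state precisely when it has no nodes. Therefore \emph{$\cE$ is the unique real number for which, with a suitable $\kappa$, Eq.~(\ref{main}) has a solution that is regular and free of zeros on the interval spanned by $a_0,a_1,a_3$.}

We finally restore the hyperfine term. At $c=0$ the lowest doublet and the kaon spin form four states, one in each sector of (\ref{def}). The operator $\vec\sigma_\Lambda\cdot\vec J_1$ is traceless on them. First order perturbation theory thus gives, at any fixed coupling strength,
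\begin{equation}\label{VC}
V_C=\frac{\cE(a)}{4\Omega}+O(c^2).
\end{equation}
Used as trial states, the same four states give $4\Omega V_C\le\cE$ for every $c$. For the opposite inequality, note that $\vec\sigma_\Lambda\cdot\vec J_1$ vanishes for $j_1=0$ and is at least $-(j_1+1)\ge-j_1(j_1+1)$ otherwise. Also $H_0\ge2\vec J_1^{\,2}$. Hence $H\ge(1-c)H_0+4\Omega V$, and
\begin{equation}\label{enc}
(1-c)\,\cE\Big(\frac{a}{1-c}\Big)\ \le\ 4\Omega V_C\ \le\ \cE(a),\qquad 0\le c<1 .
\end{equation}

\section{Results and discussion}

\subsection{Bounds valid at any coupling}

Put $\tilde a_\mu=a_\mu-\bar a$ and $p_l=\sum_\mu\tilde a_\mu^l$. Then $p_0=4$, $p_1=0$ and
\begin{equation}
p_2=4\tl^2+8\tp^2,\qquad p_3=24\,\tl\tp^2,\qquad p_4=4\tl^4+48\,\tl^2\tp^2+32\,\tp^4 .
\end{equation}
The function $\sum\tilde a_\mu y_\mu$ has $h_0=4$, and its second and third moments are $p_2/20$ and $p_3/60$. Diagonalizing $h$ in the span of this function and the constants gives an upper bound on $\cE$.

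For a lower bound take $\Phi=\exp(-\sum b_\mu y_\mu)$ with $b_\mu=\sqrt{a_\mu+s}-2$ and $s\ge-\min a_\mu$. Eq.~(\ref{h}) gives
\[
\frac{h\Phi}{\Phi}=\sum_\mu\sqrt{a_\mu+s}-s-4+\Big(\sum_\mu b_\mu y_\mu\Big)^2 .
\]
Taking the scalar product of $h\Phi$ with the positive ground state shows that $\cE\ge\min(h\Phi/\Phi)$. This step needs positivity, which is available only through (\ref{iso}). Altogether,
\begin{equation}\label{bounds}
\max_s\Big[\sum_\mu\sqrt{a_\mu+s}-s-4\Big]\le\cE\le
\bar a+d-\sqrt{d^2+\frac{p_2}{20}},\qquad d=2+\frac{p_3}{6p_2}.
\end{equation}

By (\ref{enc}) and (\ref{bounds}), $V_C$ lies strictly below the diagonal matrix element whenever $V$ depends on the orientation. It is attractive as soon as $\bar a<\sqrt{d^2+p_2/20}-d$. For the dipole interaction (\ref{dip}) this holds at every $r$ and for every $c$. At large distance the repulsion of Ref.~\cite{THSS} and this attraction are both quadratic in the pion tail. The former is of order $N_c$, while the latter is of order $\Omega G^2\sim N_c^3$.

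\subsection{Weak coupling}

Shift $z$ and the energy so that $\bar a=0$. For small $a_\mu$, Eq.~(\ref{Q}) shows that $Q(0)\ne0$, so $v=Q'/Q=\sum v_jz^j$ is analytic near the origin. It is also analytic in the overall strength of the potential. Eq.~(\ref{ode}) requires $f_\mu=v(a_\mu)$ and
\[
v'+v^2+\sum_\mu\frac{v(z)-v(a_\mu)}{z-a_\mu}=0 .
\]
Together with (\ref{F}) this gives
\begin{equation}
(j+5)v_{j+1}=-\sum_{i=0}^jv_iv_{j-i}-\sum_{l\ge2}p_lv_{j+l+1},\qquad
\sum_{l\ge0}p_lv_l=1,\qquad \cE=\sum_{l\ge1}p_{l+1}v_l .
\end{equation}
These relations generate the whole perturbation series without any recoupling coefficients. At zeroth order $v_0=1/4$, $v_1=-1/80$, $v_2=1/960$ and $v_3=-13/134400$. One iteration gives $\delta v_0=-p_2/3840$ and $\delta v_1=61p_2/1344000$. Restoring $\bar a$,
\begin{equation}\label{series}
\cE=\bar a-\frac{\tl^2+2\tp^2}{20}+\frac{\tl\tp^2}{40}
+\frac{57\,\tl^4-292\,\tl^2\tp^2-32\,\tp^4}{168000}+O(t^5).
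\end{equation}
The second and third orders are checked directly in the Appendix. States with $j_1>1$ or $j_2>3/2$, which are absent for $N_c=3$, first contribute at fourth order.

The expansion is of little use at intermediate distances. With empirical $G$ and $\Omega$, Eq.~(\ref{dip}) gives roughly $\tl=11$ and $\tp=-5$ at $r\simeq1$~fm. For these values the partial sums of (\ref{series}) for $\cE-\bar a$ are $-8.6$, $-1.7$ and $-2.1$. None lies in the interval $-4.6<\cE-\bar a<-3.2$ required by (\ref{bounds}).

For arbitrary $c$, the second order calculation in the Appendix gives
\begin{equation}\label{weak}
\begin{gathered}
4\Omega V_C=\bar a-\frac{W_+}{27}\,(\tl^2+2\tp^2),\\
4\Omega V_S=\frac{2W_-}{81}\,\tp(\tp+2\tl),\qquad
4\Omega V_T=\frac{2W_-}{81}\,\tp(\tp-\tl),
\end{gathered}
\end{equation}
up to $O(t^3)$, where
\begin{align}
W_+&=\frac1{4-4c}+\frac2{4+2c}+\frac2{10-4c}+\frac4{10+2c},\nonumber\\
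W_-&=\frac{6c}{(4-4c)(4+2c)}-\frac{6c}{(10-4c)(10+2c)} .
\end{align}
For the dipole interaction this is static iterated pion exchange, a known mechanism \cite{CV}, with the couplings of the BSA. For $c>0$ one has $W_->0$, so $V_S<0$ and $V_T>0$. Both decay like $e^{-2m_\pi r}$ and outlast the kaon exchange terms of Ref.~\cite{THSS}.

Eq.~(\ref{weak}) also measures the $O(c^2)$ term of (\ref{VC}) in this regime. The ratio $W_+(c)/W_+(0)$ is $1.27$, $1.02$ and $1.002$ for strange, charmed and bottom hyperons.

\subsection{Strong coupling}

Let $\beta_0=\sqrt{a_0-a_1}$ and $\beta_3=\sqrt{a_3-a_1}$ tend to infinity at fixed ratio. The number of channels that contribute then grows without bound, but the limit can be found for every $c$.

Let $\vec\sigma_N$ act on the index of $\psi$. Eq.~(\ref{act}) gives
$\vec J_2^{\,2}=\vec J_1^{\,2}-(C^\dagger\vec\sigma_NC)\cdot\vec J_1+3/4$.
The operators $2J_{1i}$ are the momenta along an orthonormal frame of $S^3$. Hence
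\begin{equation}
H=-\nabla^2+4\vec\cA\cdot\vec J_1+\sum_\mu a_\mu q_\mu^2,\qquad
\vec\cA=\tfrac12\big(c\,\vec\sigma_\Lambda-C^\dagger\vec\sigma_NC\big).
\end{equation}
Write $\psi=e^{-X}\chi$ with $X=(\beta_0q_0^2+\beta_3q_3^2)/2$, and put $E_*=a_1+\beta_0+\beta_3$. An integration by parts gives the identity
\begin{equation}\label{form}
\langle\psi|H-E_*|\psi\rangle=\int e^{-2X}\Big[\sum_i\big|(2J_{1i}+\cA_i)\chi\big|^2
-\chi^\dagger\vec\cA^{\,2}\chi+(4X^2-8X)|\chi|^2\Big].
\end{equation}

The weight tends to a narrow Gaussian around the circle $C=i(\sigma_1\cos\varphi+\sigma_2\sin\varphi)$ of attractive orientations. In this Gaussian $4X^2-8X$ averages to $-2$. On the circle $J_{1z}$ is tangent, while $J_{1x}$ and $J_{1y}$ are normal.

If (\ref{form}) stays bounded for normalized $\psi$, so does $\int e^{-2X}|\nabla\chi|^2$. By the Poincar\'e inequality for the Gaussian, $\chi$ then differs from its transverse average by $O(\beta_0^{-1/2})$ in norm. Dropping the two normal squares gives a lower bound on the limit. This bound is attained, because for given $\chi$ on the circle its normal derivatives can be chosen so that these squares vanish there. The low eigenvalues of $H-E_*+2$ therefore tend to those of
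\begin{equation}
(2j+\cA_z)^2-\vec\cA^{\,2}=4j^2+2j(c\,\sigma_{\Lambda z}+\sigma_{Nz})-\frac{1+c^2}2
+c\,\big(e^{-2i\varphi}|{\uparrow\uparrow}\rangle\langle{\downarrow\downarrow}|+{\rm h.c.}\big).
\end{equation}
Here $j=J_{1z}$ is an integer and $M=2j+(\sigma_{\Lambda z}+\sigma_{Nz})/2$.

The two states with $M=0$ have $j=0$ and opposite spins, and the last term annihilates them. For $M=1$ it mixes $|j=0,\uparrow\uparrow\rangle$ with $|j=1,\downarrow\downarrow\rangle$. Apart from the constant $-(1+c^2)/2$, the matrix in this sector is
$\left(\begin{smallmatrix}0&c\\c&2-2c\end{smallmatrix}\right)$. Its lowest eigenvalue is $-\delta$, where
\begin{equation}
\delta=\sqrt{(1-c)^2+c^2}-(1-c).
\end{equation}
Eq.~(\ref{def}) now gives
\begin{equation}\label{strong}
\begin{gathered}
4\Omega V_C=a_1+\sqrt{a_0-a_1}+\sqrt{a_3-a_1}-\frac{5+c^2+\delta}{2}+o(1),\\
4\Omega V_S\to-\frac\delta6,\qquad 4\Omega V_T\to-\frac\delta6 .
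\end{gathered}
\end{equation}

At strong coupling the central potential thus follows the most attractive orientation, whereas the diagonal approximation uses the average over orientations. The hyperfine term changes it only by a bounded amount.

For the dipole interaction and $0<c<1$, Eqs.~(\ref{weak}) and (\ref{strong}) show that the induced tensor force changes sign as the coupling grows. The induced spin-spin force is negative in both limits, like the kaonic one of Ref.~\cite{THSS}. In neither limit does the pionic channel coupling produce the reversal suggested there.

\section{Conclusions}

We have summed the coupling of the $\Lambda N$ system to all its rotational excitations in the bound state soliton model. Without hyperfine splitting the problem has the same spectrum as a scalar one, and the central potential is determined by Eq.~(\ref{main}). For finite splitting this solution is correct up to $O(c^2)$ and provides the enclosure (\ref{enc}). The long-range central repulsion of the diagonal approximation is replaced by an attraction. Since $c$ is small for heavy flavours, the solution applies most directly to $\Lambda_cN$ and $\Lambda_bN$.

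Some questions remain open. We have no exact solution at finite $c$, and we have not proved that $V_S$ stays negative between the two limits. The Hamiltonian is static and omits the kaonic terms of Ref.~\cite{THSS}, including their interference with pion exchange in the transition potentials. These terms, retardation and finite $N_c$ corrections will be needed for a quantitative comparison with data.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\paragraph{The kernel identity.}
Define
\[
\alpha=\sum\frac{q_\mu^2}{z_\mu},\qquad \xi=\sum\frac{\gamma_\mu q_\mu}{z_\mu},\qquad
\zeta=\sum\frac1{z_\mu}=\frac{P'}P,\qquad \eta=q\cdot w .
\]
On $S^3\times S^3$ one has $\hat w^2=\partial_z\rho=2\eta$. The $L_{\mu\nu}$ are tangent to the sphere, so we may differentiate in $\mathbb R^4$ and restrict afterwards. Expanding $S_{\mu\nu}$ gives
\begin{equation}\label{T}
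\sum_{\mu<\nu}\frac{S_{\mu\nu}}{z_\mu z_\nu}
=\alpha\sum_\nu\frac{\partial_\nu^2}{z_\nu}
-\sum_{\mu,\nu}\frac{q_\mu q_\nu}{z_\mu z_\nu}\partial_\mu\partial_\nu
-\zeta\sum_\nu\frac{q_\nu\partial_\nu}{z_\nu}
+\xi\sum_\nu\frac{\gamma_\nu\partial_\nu}{z_\nu}.
\end{equation}
The terms $\sum q_\mu\partial_\mu/z_\mu^2$ have cancelled between the orbital and spin parts. Since $\partial_\nu\hat w=\gamma_\nu$ and $\partial_\nu\rho=2z_\nu w_\nu$, the four sums acting on $\hat wg$ give, in order,
\begin{equation}
\begin{gathered}
\hat w\,(4\rho g''+12g'),\qquad
\hat w\,(4\eta^2g''+2\alpha g')+4\eta\xi g',\\
\xi g+2\eta\hat wg',\qquad
\zeta g+4\eta g' .
\end{gathered}
\end{equation}
All terms containing $\xi$ cancel in (\ref{T}). What remains is
\begin{equation}
\alpha\hat w\,(4\rho g''+10g')-\hat w\,(4\eta^2g''+2\zeta\eta g')
=\big(\lambda\alpha-\partial_z^2-\zeta\partial_z\big)K_z ,
\end{equation}
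which proves (\ref{bax}).

\paragraph{The multiplicities.}
Number the axes so that the four $a_\mu$ increase. The exponents of (\ref{ode}) at each $a_\mu$ are $(0,0)$. A nonzero entire solution is therefore unique up to a factor and does not vanish at any $a_\mu$. Its zeros are simple. We label a set of eigenvalues $f_\mu$ by the numbers $(m_1,m_2,m_3)$ of zeros of $Q$ in the three intervals.

Consider the path $a(\lambda)=(1-\lambda)a^*+\lambda a$, with $a^*=(0,1,L,L^2)$ and $L>1$. Analytic perturbation theory \cite{Kato}, applied first to $\bar H$ and then to the $\cF_\mu$ within its eigenspaces, provides a complete set of joint eigenfunctions that are analytic along the path. Normalize $Q(a_0)=1$. The Frobenius solution at $a_0$ depends continuously on the coefficients. So does its continuation along a circle enclosing all the $a_\mu$. By Cauchy's formula $Q$ then depends continuously on $\lambda$ on compact sets, and it remains entire at $\lambda=0$. Simple real zeros can neither leave the real axis nor cross an $a_\mu$. The label is thus constant along each branch.

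At $\lambda=0$ infinity is a regular singular point, and $E=k(k+3)$ forces $Q$ to be a polynomial of degree $k$. We use the theorem of Stieltjes (Theorem 6.8 of Ref.~\cite{Sz}). It states that exactly $(k+1)(k+2)/2$ polynomials $N$ of degree at most two allow a polynomial solution of $(PQ')'=NQ$ of degree $k$. There is one for each distribution of the $k$ zeros among the three intervals. Branches with the same label therefore start in the same joint eigenspace, at level $k=m_1+m_2+m_3$.

Now fix a joint eigenspace at $\lambda=1$. Its label, and hence $k$, does not depend on $L$. At $\lambda=0$ and $L\to\infty$,
\begin{equation}
a_1\cF_1\to-S_{01},\qquad a_2\cF_2\to-S_{02}-S_{12},\qquad a_3\cF_3\to-S_{03}-S_{13}-S_{23}.
\end{equation}
These limits determine the Casimir operators of the chain $so(2)\subset so(3)\subset so(4)$. Level $k$ contains each $so(3)$ spin $\frac12,\dots,k+\frac12$ once, and the Casimir operators fix a state up to the sign of its magnetic quantum number. For large $L$ the joint eigenspaces at level $k$ thus have dimension at most two. The same bound follows for the eigenspace at $\lambda=1$. Since its dimension is even, it equals two.

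\paragraph{Low orders of perturbation theory.}
Acting on a $\Lambda N$ state, $R_{ij}$ supplies one unit of angular momentum to each baryon, and $\langle R_{ij}R_{kl}\rangle=\delta_{ik}\delta_{jl}/3$. The projectors of $1\otimes\frac12$ are
\[
P^{1/2}_{ik}=\tfrac13(\delta_{ik}+i\epsilon_{ikm}\sigma_m),\qquad
P^{3/2}_{ik}=\tfrac13(2\delta_{ik}-i\epsilon_{ikm}\sigma_m).
\]
With $t_i=(\tp,\tp,\tl)$, the second order shift is
\begin{align}
&-\frac13\sum_{J,J'}\sum_{i,k}\frac{t_it_k\,P^J_{ik}(\sigma_\Lambda)P^{J'}_{ik}(\sigma_N)}{D_{JJ'}}\nonumber\\
&\qquad=-\frac{W_+}{27}\sum_it_i^2+\frac{2W_-}{27}
\big[\tp^2\,\sigma_{\Lambda z}\sigma_{Nz}+\tp\tl(\sigma_{\Lambda x}\sigma_{Nx}+\sigma_{\Lambda y}\sigma_{Ny})\big].
\end{align}
The denominators $D_{JJ'}$ are $4-4c$, $4+2c$, $10-4c$ and $10+2c$ for $\Sigma N$, $\Sigma^*N$, $\Sigma\Delta$ and $\Sigma^*\Delta$. This gives (\ref{weak}). At $c=0$ one has $W_+/27=1/20$, in agreement with (\ref{series}).

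For the third order at $c=0$ put $B=\sum\tilde a_\mu q_\mu^2$. The first order correction to a constant unit spinor $\chi$ is
$\psi_1=-\frac1{20}\big(2B+\hat q\sum\tilde a_\mu\gamma_\mu q_\mu\big)\chi$. Hence
\begin{equation}
E^{(3)}=\big\langle B|\psi_1|^2\big\rangle
=\frac1{400}\Big\langle8B^3+B\sum\tilde a_\mu^2q_\mu^2\Big\rangle
=\frac1{400}\Big(\frac{p_3}3+\frac{p_3}{12}\Big)=\frac{\tl\tp^2}{40},
\end{equation}
again in agreement with (\ref{series}).

\end{document}
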